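\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Hy{\mathbb{H}}
\newcommand\mlcs{m_{\mathrm{lcs}}}
\newcommand\mder{m_{\mathrm{der}}}
\DeclareMathOperator{\hol}{hol}
\newcommand\Step[2]{\medskip\noindent\textbf{Step #1.} \emph{#2}\par\smallskip}

\title{Quadratic bounds for the self-intersections of curves deep in the lower central series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a nontrivial element of the $k^{\text{th}}$ term of the lower central series of the fundamental group of a compact orientable surface has at least a constant times $k^2$ self-intersections. At the cost of a power of $\log k$, the bound holds uniformly over all orientable surfaces. The earlier bounds in these two settings were linear and logarithmic, respectively. Our method also shows that a nontrivial word in the $k^{\text{th}}$ term of the lower central series of a free group uses some single generator at least $k$ times.
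\end{abstract}

\section{Introduction}

Let $\Sigma$ be an orientable surface with nonabelian fundamental group. This paper asks how often a curve on $\Sigma$ must cross itself if it is invisible in all nilpotent quotients of $\pi_1(\Sigma)$ of a given class.

Write $i(c)$ for the least number of double points of a generic curve freely homotopic to $c$. The lower central series of a group $G$ is given by $\gamma_1(G)=G$ and $\gamma_{k+1}(G)=[\gamma_k(G),G]$. Malestein and Putman \cite{MP} introduced the quantity
$$\mlcs(\Sigma,k)=\min\{i(c) \mid c\in\gamma_k(\pi_1(\Sigma)),\ c\neq 1\}.$$
They proved that $\log_8(k)-1\le \mlcs(\Sigma,k)\le 8k^4$ for every $\Sigma$. For compact $\Sigma$ of genus $g$ with $b\ge1$ boundary components, they obtained the lower bound $k/(4g+b-1)-1$.

The last bound comes from their theorem that a nontrivial element of the $k^{\text{th}}$ term for a free group has word length at least $k$. They later proved a bound of $k/4$ for word length in closed surface groups \cite{MP2}, which supplies what \cite{MP} needs for a linear bound on each closed surface. Keren \cite{Keren} recently raised the bound for free groups to $2k$. As far as we know, the best lower bounds on $\mlcs(\Sigma,k)$ have remained linear for a fixed compact surface and logarithmic uniformly in the surface.

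Our main result makes the uniform bound nearly quadratic.

\begin{theorem}\label{thm:general}
There is an absolute constant $\kappa>0$ such that, for every orientable surface $\Sigma$ with $\pi_1(\Sigma)$ nonabelian and every $k\ge3$,
$$\mlcs(\Sigma,k)\ge \kappa\,\frac{k^2}{(\log k)^{70}}.$$
\end{theorem}

\noindent
The surface may be closed or of infinite type. The proof is in \S\ref{sec:general}, and we have not tried to optimize the number $70$. For a fixed compact surface, we remove the logarithm in \S\ref{sec:compact}.

\begin{theorem}\label{thm:compact}
Let $\Sigma$ be a compact orientable surface, with or without boundary, such that $\pi_1(\Sigma)$ is nonabelian. There is a constant $\kappa(\Sigma)>0$ with $\mlcs(\Sigma,k)\ge\kappa(\Sigma)k^2$ for all $k\ge3$.
\end{theorem}

\begin{remark}
It was noted in \cite{MP} that a quadratic bound for surfaces with boundary would follow from a conjectured quadratic bound on word length. Elkasapy and Thom \cite{ET} disproved that conjecture. Theorem \ref{thm:compact} shows that its topological consequence is nevertheless true.
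\end{remark}

\begin{remark}
We do not determine the order of growth of $\mlcs(\Sigma,k)$, and we do not know whether the logarithm in Theorem \ref{thm:general} can be removed. Let $\alpha(k)$ be the length of the shortest nontrivial word in $\gamma_k(F_2)$. The argument of \cite[\S3]{MP} gives $\mlcs(\Sigma,k)\le\binom{\alpha(k)}{2}$, which is $O(k^{2.89})$ by Elkasapy's construction \cite{E}. In particular, a superquadratic lower bound for even one surface would make $\alpha(k)$ superlinear, which is not known.
\end{remark}

Theorem \ref{thm:general} rests on a counting lemma for polynomial functions (Lemma \ref{lem:count}). For free groups, that lemma gives the following sharpening of \cite[Theorem 1.2]{MP}. Both are proved in \S\ref{sec:letters}.

\begin{theorem}\label{thm:free}
Let $F$ be the free group on a set $S$, and let $w\in\gamma_k(F)$ be a nonempty reduced word. Then there is some $x\in S$ such that at least $k$ letters of $w$ belong to $\{x,x^{-1}\}$.
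\end{theorem}

\noindent
This is sharp when $k=2^j\le|S|$, as the balanced commutator of $k$ distinct generators shows. In rank $2$ it also follows from \cite{Keren}. Related questions about Brunnian words are studied in \cite{FA,GG}.

Finally, let $\mder(\Sigma,k)$ be the analogue of $\mlcs(\Sigma,k)$ for the derived series, indexed so that $G^{(1)}=G$. Since $G^{(k)}\subset\gamma_{2^{k-1}}(G)$, Theorem \ref{thm:general} improves the lower bound $2^{\lceil k/2\rceil-2}$ of \cite[Theorem 1.5]{MP}.

\begin{corollary}
There is an absolute constant $\kappa'>0$ such that $\mder(\Sigma,k)\ge\kappa'4^k/k^{70}$ for all $\Sigma$ as in Theorem \ref{thm:general} and all $k\ge3$.
\end{corollary}

\section{Lower bounds}

This section contains the proofs of Theorems \ref{thm:general} and \ref{thm:compact}. Unless we say otherwise, $C$ denotes an absolute constant that may change from line to line, and the constants in $O(\cdot)$ are absolute. We write $\gamma_k$ for $\gamma_k(G)$ when the group is clear. If $G$ is a free group or a closed orientable surface group, then $G/\gamma_k$ is torsion-free \cite{MKS,Labute}.

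\subsection{Some preliminary lemmas}

We first fix notation for the thick--thin decomposition; see \cite{Buser}. Let $X=\Hy/G$ be a closed oriented hyperbolic surface. For $z\in\Hy$, let $\rho(z)$ be the minimum of $1$ and the numbers $d(z,\sigma z)$ with $1\ne\sigma\in G$. Fix a small absolute constant $\mu>0$. Call $z$, and its image in $X$, \emph{thin} if $\rho(z)<\mu$ and \emph{thick} otherwise.

Each component of the thin set in $\Hy$ has the form $\{z\mid d(z,\alpha)<r\}$ for a geodesic $\alpha$. It covers an embedded annulus about a simple closed geodesic, called its \emph{core}. Distinct components are at distance at least $1$. We will use three standard facts.
\begin{itemize}
\item[(H1)] We have $\rho(z')\ge e^{-d(z,z')}\rho(z)/C$.
\item[(H2)] A ball of radius $r$ contains at most $Ce^r/\rho(z)^2$ points of the orbit $Gz$.
\item[(H3)] A path of length $L$ in the closure of a thin annulus, along which $\rho\ge\rho_0$, winds at most $L/\rho_0$ times around the annulus.
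\end{itemize}

Our first lemma chooses a metric in which a given curve is evenly spread out. Aougab, Gaster, Patel and Sapir \cite{AGPS} proved a bound like (a) with a constant depending on the surface, and Sapir \cite{Sapir} studied length-minimizing metrics on a fixed surface. We need constants that are independent of the genus.

\begin{lemma}\label{lem:metric}
Suppose that $k\ge3$ and $\mlcs(\Sigma,k)\le n$. Then there are a closed oriented hyperbolic surface $X=\Hy/G$ of genus $g\le n+2$ and a nontrivial $c\in\gamma_k(G)$, not a proper power, whose closed geodesic has the following properties.
\begin{itemize}
\item[(a)] Its length $|c|$ is at most $C\sqrt{gn}$.
\item[(b)] For every $z\in\Hy$, at most $C\sqrt n/\rho(z)$ of its lifts pass within $1/2$ of $z$.
\item[(c)] We have $\rho\ge 1/(Cn)$ along it.
\end{itemize}
If $\Sigma$ is compact, then $g$ is also bounded in terms of $\Sigma$ alone.
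\end{lemma}

\begin{proof}
Take a generic curve with at most $n$ double points that represents a nontrivial element of $\gamma_k$. By \cite[Lemma 2.2]{MP}, we may assume that $\Sigma$ is compact. A surface with boundary is a retract of its double, so we may assume that $\Sigma$ is closed.

A regular neighborhood of the curve has Euler characteristic at least $-n$ and at most $n+2$ boundary circles. Add the complementary discs to it, and call the result $Y$. Collapse handles in each remaining complementary component of genus at least $2$ until that component has genus $1$. No new discs appear, so $Y$ stays $\pi_1$-injective and the curve stays nontrivial. It still lies in $\gamma_k$, and the new surface has $2g-2\le 2n+2$.

Let $c$ be the primitive root of the curve. It lies in $\gamma_k$ because $G/\gamma_k$ is torsion-free. It is not simple, by \cite[Lemma 2.6]{MP}. Given a hyperbolic metric, let $A$ be the axis of $c$. The lifts of $c$ that cross $A$ fall into at most $2n$ orbits under $\langle c\rangle$, since each orbit accounts for a different ordered double point of the original curve. In particular $n\ge1$.

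For a geodesic $\beta\ne A$, let $u_\beta$ be the absolute value of the cosine of the angle between $A$ and $\beta$ if they cross, and $\cosh d(A,\beta)$ otherwise. Put
$$R(\beta)=u_\beta\log\left|\frac{u_\beta+1}{u_\beta-1}\right|-2.$$
Then $R(\beta)\ge-2$, and $R(\beta)>0$ if $\beta$ is disjoint from $A$. Riera's formula (\cite{Riera}; see also \cite[Theorem 3]{Wolpert}) says that the Weil--Petersson gradients of the length functions of primitive closed geodesics $c$ and $b$ satisfy
$$\frac{\pi}{2}\langle\nabla\ell_c,\nabla\ell_b\rangle=\delta_{cb}|c|+\sum_\beta R(\beta).$$
Here $\beta$ runs over the $\langle c\rangle$-orbits of lifts of $b$ other than $A$.

Choose simple closed curves $b_1,\dots,b_r$ that fill the surface. For $\eta>0$, the function $\ell_c+\eta\sum_j\ell_{b_j}$ is proper on Teichm\"uller space \cite{Kerckhoff}. Let $X$ be a point where it is minimal, and pair its vanishing gradient with $\nabla\ell_c$. The negative terms coming from the $b_j$ are counted by intersection numbers, which do not depend on $X$. So for small $\eta$ we get $|c|+\sum_\beta R(\beta)\le1$, where from now on $\beta$ runs over orbits of lifts of $c$. Set $R^*(\beta)=R(\beta)+3$ if $\beta$ crosses $A$, and $R^*(\beta)=R(\beta)$ otherwise. Then $R^*>0$ and
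$$|c|+\sum_\beta R^*(\beta)\le 6n+1.$$

The $1$-neighborhoods of $A$ and $\beta$ intersect in area at most $CR^*(\beta)$. Indeed, they are disjoint if $u_\beta>\cosh2$. Otherwise, parametrize $A$ by arc length $s$ from its point nearest to $\beta$. We have $\sinh d(A(s),\beta)\ge|u_\beta^2-1|^{1/2}\sinh|s|$, so the area is $O(1+\log^+(1/|u_\beta-1|))=O(R^*(\beta))$.

Let $N(z)$ be the number of lifts of $c$ within distance $1$ of $z$. Unfolding the integrals gives
$$\int_XN=2\sinh(1)\,|c|\qquad\text{and}\qquad\int_XN^2\le C\Big(|c|+\sum_\beta R^*(\beta)\Big)\le Cn.$$
The Cauchy--Schwarz inequality now gives (a).

Let $M$ be the number of lifts within $1/2$ of $z$, and let $J$ be the number of $\sigma\in G$ with $d(z,\sigma z)\le1/2$. The ball of radius $1/4$ about $z$ maps at most $J$-to-one to $X$, and $N\ge M$ on it. Thus $M^2\le CnJ$, and (b) follows from (H2). If $z\in A$, then $J\le CM$, because $|c|\ge\mu$. Hence $J\le Cn$. Since $\rho(z)\ge1/(2J)$, this proves (c).
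\end{proof}

A \emph{hexagon graph} on a closed surface is the union of a pants decomposition with three disjoint arcs, the \emph{seams}, in each pair of pants, one joining each pair of boundary circles. The next lemma shows that twisting about pants curves contributes very little to depth in the lower central series.

The representation in its proof comes from Baumslag's method of twisting and folding \cite{Baumslag}. The leading coefficient argument is the one used for free groups in \cite{Keren}, and congruences modulo powers of $2$ are used in a similar way in \cite{BouRabee}.

\begin{lemma}\label{lem:twist}
Let $\Gamma$ be a hexagon graph on a closed oriented surface of genus at least $2$. Let $v=u_1\delta_1^{a_1}\cdots u_r\delta_r^{a_r}u_{r+1}$ be a loop, where the $u_j$ are paths and each $\delta_j$ is a loop freely homotopic to a pants curve. Suppose that the $u_j$ and $\delta_j$ are transverse to $\Gamma$ and meet it $S$ times in total. If $v$ is a nontrivial element of $\gamma_k$, then
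$$k\le C\Big(1+S+\sum_j\log(2+|a_j|)\Big).$$
\end{lemma}

\begin{proof}
Assume that $k\ge2$. If the graph dual to the pants decomposition is not bipartite, pass to the double cover of the surface given by its bipartite double cover. Let $\widehat G\subset G$ be the resulting subgroup of index at most $2$. The loops $v$ and $\delta_j$ lift to loops. Color the pants upstairs black and white according to the bipartition. By K\H{o}nig's edge-coloring theorem, we can label the pants curves by $1,2,3$ so that each pair of pants sees all three labels.

Let $Q$ be a fixed pair of pants with seams and labeled boundary. Map each pair of pants to $Q$ by a homeomorphism respecting labels and seams. Choose it to preserve orientation for black pants and to reverse orientation for white pants. The two resulting maps from a pants curve to $\partial Q$ are then homotopic, by a homotopy whose tracks wind at most twice around $\partial Q$.

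The matrices $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\-2&1\end{smallmatrix}\right)$ uniformize the thrice-punctured sphere. They define a local system on $Q$ with fiber $\Z^2$, whose monodromy is faithful and is trivial modulo $2$. Each boundary monodromy is $\pm(1+N)$, where $N$ is nilpotent of rank one and divisible by $2$. Distinct boundary lines of the universal cover of $Q$ correspond to distinct cusps, and hence to distinct lines $\ker N$.

Pull this system back to each pair of pants and tensor with $\Z[t]$. Along each pants curve, glue the black side to the white side using the above homotopy followed by $1+tN$. We obtain a local system whose holonomy $\hol\colon\widehat G\to\mathrm{SL}_2(\Z[t])$ is trivial modulo $2$.

This holonomy is faithful. That is clear for loops in a single pair of pants. Any other loop can be homotoped to cross the pants curves $p>0$ times and to meet the pants in essential arcs. The coefficient of $t^p$ in its trace is $\pm\operatorname{tr}(N_1M_1\cdots N_pM_p)$, where the $M_j$ are the holonomies of the arcs. Since the arcs are essential, $M_j$ does not carry $\operatorname{im}N_{j+1}=\ker N_{j+1}$ to $\ker N_j$ (indices modulo $p$). So this coefficient is nonzero.

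Let $\|\cdot\|$ be the sum of the absolute values of all coefficients of all entries of a matrix. This norm is submultiplicative. Use frames pulled back from the two hexagons of $Q$. Each crossing of the lifted hexagon graph then contributes a matrix from a fixed finite set. Also, $\hol(\delta_j)=\pm(1+N')$ with $(N')^2=0$, so $\hol(\delta_j^a)=\pm(1+aN')$. Therefore
$$\|\hol(v)-1\|\le C^{1+S}\prod_j(2+|a_j|)^2.$$

Finally, induce $\hol$ from $\widehat G$ to $G$. Modulo $2$, the induced representation factors through $G/\widehat G$. So the square of the augmentation ideal of $\Z G$ acts by matrices divisible by $2$. The element $v-1$ lies in the $k^{\text{th}}$ power of that ideal. Hence the nonzero matrix $\hol(v)-1$ is divisible by $2^{\lfloor k/2\rfloor}$, and the lemma follows.
\end{proof}

\subsection{Lower central series, compact surfaces}\label{sec:compact}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
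Put $n=\mlcs(\Sigma,k)$, and take $X$ and $c$ from Lemma \ref{lem:metric}. In this proof only, constants may depend on the genus of $X$, which is bounded in terms of $\Sigma$.

By Bers' theorem \cite[Chapter 5]{Buser}, the surface $X$ has a geodesic pants decomposition of bounded length. By the collar lemma, we can decrease $\mu$, depending only on the genus, so that every core is a pants curve. Let $\Gamma$ be the hexagon graph whose seams are the common perpendiculars. The formula for the sides of a right-angled hexagon shows that the part of $\Gamma$ within distance $1$ of the thick set has bounded length.

Cut $c$ into $O(1+|c|)$ arcs, each of which is either a maximal thin arc or a thick arc of length at most $1$. By (H2), each thick arc meets $\Gamma$ a bounded number of times. By (H1) and (H3), a maximal thin arc of length $L$ winds $O(Le^L)$ times. Inside a thin annulus, $\Gamma$ consists of the core and four perpendicular arcs. So the thin arc is homotopic rel endpoints to a path $u\delta^a$, where $\delta$ is homotopic to the core, $u$ and $\delta$ meet $\Gamma$ a bounded number of times, and $\log(2+|a|)=O(1+L)$.

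After a small perturbation to ensure transversality, Lemma \ref{lem:twist} gives $k=O(1+|c|)$. By Lemma \ref{lem:metric}(a), this is $O(\sqrt n)$.
\end{proof}

\subsection{Lower central series, general surfaces}\label{sec:general}

The plan for Theorem \ref{thm:general} is to find a short closed geodesic that crosses $c$ almost $k$ times, and then to apply Lemma \ref{lem:metric}(b). This requires four more lemmas.

The first is a crude bound that does not involve the genus. Say that a loop in $X$ has \emph{size at most $s$} if it is a concatenation of at most $s$ geodesic arcs, each of one of the following two kinds.
\begin{itemize}
\item It has length at most $\mu/10$ and contains a thick point.
\item It lies in the closure of a thin annulus and winds at most $e^s$ times.
\end{itemize}

\begin{lemma}\label{lem:size}
If a loop of size at most $s$ represents a nontrivial element of $\gamma_k$, then $k\le Cs^5$.
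\end{lemma}

\begin{proof}
Replace each arc of the second kind by a homotopic path made of a perpendicular to the core, a power of the core, a subarc of the core, and a second perpendicular. The loop is now carried by $O(s)$ embedded geodesic arcs and cores. Any two of these intersect in a bounded number of components. This is clear for cores and perpendiculars, and for an arc of the first kind it follows from the lower bound on $\rho$ near that arc. Their union is thus a graph $\Theta$ with $E=O(s^2)$ edges.

We will construct a hexagon graph meeting $\Theta$ in $O(E^2)$ points. Lemma \ref{lem:twist} then applies with $S=O(sE^2)=O(s^5)$ and $\sum\log(2+|a_j|)=O(s^2)$.

Start with the subgraph of $\Theta$ consisting of the vertices and the cores, and add the other edges one at a time. Choose strictly nested regular neighborhoods $Y_0\subset Y_1\subset\cdots$ of these subgraphs. Each $\partial Y_j$ meets $\Theta$ in at most $2E$ points. The components of $Y_0$ are discs and annuli, and those of $Y_{j+1}\setminus Y_j$ are annuli and pairs of pants. Cut the complement of the last $Y_j$ into discs, annuli and pairs of pants by curves disjoint from $\Theta$.

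From all these curves, discard the inessential ones and keep one in each remaining isotopy class. The result is a pants decomposition. It meets $\Theta$ in $O(E^2)$ points and contains a curve isotopic to each core in $\Theta$.

The pants curves subdivide $\Theta$ into $O(E^2)$ edges. In each pair of pants, choose the three seams one after another, cutting along each before choosing the next. Take each seam to be a shortest path in the dual graph, so that it crosses each current edge at most once. Each cut at most doubles the number of edges in that pair of pants. The seams therefore add $O(E^2)$ intersections in total.
\end{proof}

The second lemma supplies many short closed geodesics through a prescribed place.

\begin{lemma}\label{lem:test}
Let $X=\Hy/G$ have genus $g$, let $A\subset\Hy$ be a geodesic, and let $o\in A$ be thick. There are $x,y\in G$ that freely generate a free group and satisfy the following.
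\begin{itemize}
\item[(a)] The segments $[o,xo]$ and $[o,yo]$ have length $O(\log g)$ and lie within $O(1)$ of the thick set.
\item[(b)] Let $\epsilon=x^{e_1}y\cdots x^{e_q}y$, with $q\ge1$ and $e_j=\pm1$. The axis of $\epsilon$ lies within $O(1)$ of the $\epsilon$-periodic broken geodesic through $o$ spelled by this word. It crosses $A$ within distance $1$ of $o$.
\end{itemize}
\end{lemma}

\begin{proof}
Measure angles in radians and put $\theta=1/100$. Fix a large absolute constant $R$. We use the standard local-to-global property of a broken geodesic whose edges have length at least $R$ and whose interior angles are at least $1$. Such a path is at bounded Hausdorff distance from the geodesic with the same ends, and its vertices are at mutual distance at least $2$. Moreover, from any vertex, all later vertices are seen within angle $\theta$ of the next one.

For large $R$, every arc of angle $\theta$ on the circle of radius $R$ about a thick point $z$ contains a thick point. Otherwise the arc would lie in a single thin component, about a geodesic $\alpha$. All its points would then be closer to $\alpha$ than $r=d(z,\alpha)$. Measuring the angle $\phi$ at $z$ from the direction pointing away from $\alpha$, this says that
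$$|\sinh r\cosh R+\cosh r\sinh R\cos\phi|<\sinh r.$$
That confines $\cos\phi$ to an interval of length at most $2/\sinh R$, which is impossible for large $R$.

Let $\nu$ be a unit normal to $A$ at $o$. Build a tree rooted at $o$, with thick vertices and edges of length $R$, as follows. The root has one child, in a direction within $\theta$ of $\nu$. Every other vertex has two children, in directions within $\theta$ of the angles $\pm1$ from straight ahead. The local-to-global property applies to all paths in this tree.

Cover the thick part of $X$ by $O(g)$ balls of radius $1/4$. Sort the $2^{j-1}$ vertices of generation $j$ by a ball containing their image and by the integer part of their distance to $o$. There are $O(gj)$ classes. So for some $j=O(\log g)$, one class has more than any prescribed constant number of vertices.

Fix $z$ in this class. For each $z'$ in the class there is an $x\in G$ with $d(xz,z')\le1/2$, and different $z'$ give different $x$. By (H2), we can choose $z'$ so that $d(o,xo)\ge R'$, where $R'\ge R$ is a large absolute constant. The distances from $z'$ to $o$ and to $xo$ differ by at most $2$. So for large $R'$, the angle at $o$ between $z'$ and $xo$ is at most $\theta$. The same holds for $z$ and $x^{-1}o$. Thus both $xo$ and $x^{-1}o$ are seen from $o$ within $3\theta$ of $\nu$. The segment $[o,xo]$ lies within $O(1)$ of $[o,z']\cup x[o,z]$, which gives (a) for $x$.

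Construct $y$ in the same way from $-\nu$. A word alternating between $x^{\pm1}$ and $y^{\pm1}$ then spells a broken geodesic with interior angles at least $\pi-6\theta$. In particular $[x,y]\neq1$. Two-generator subgroups of $G$ are free, so $x$ and $y$ generate freely. The local-to-global property also gives the first assertion of (b). It shows that the ends of the axis are seen from $o$ within $4\theta$ of $\nu$ and $-\nu$, which gives the second.
\end{proof}

The remaining two lemmas concern polynomial functions, for which \cite{Passi} is a reference. Let $G$ be a finitely generated free group or a closed orientable surface group, and let $I\subset\Q G$ be the augmentation ideal. A function $f\colon G\to\Q$ has \emph{degree at most $d$} if its linear extension vanishes on $I^{d+1}$. Degree is invariant under translations, and $\deg(ff')\le\deg f+\deg f'$.

Since $G/\gamma_\tau$ is torsion-free, Jennings' theorem \cite{Jennings} says that $u\in G$ lies in $\gamma_\tau$ if and only if $u-1\in I^\tau$. So two elements are distinguished by a function of degree less than $\tau$ exactly when they differ modulo $\gamma_\tau$. In $\Q G/I^\tau$ we define $u^a=\sum_j\binom aj(u-1)^j$ for $a\in\Q$.

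Now let $X=\Hy/G$, and let $W_0$ be the oriented axis of a nontrivial $\epsilon\in G$. Call its translates \emph{walls}. The degree of a function $f$ on the set of walls is the degree of $u\mapsto f(uW_0)$. Let $W^+$ be the closed half-plane to the left of a wall $W$. For $z,z'\in\Hy$, define the finite formal sum
$$\omega(z,z')=\sum_W\big(1_{W^+}(z')-1_{W^+}(z)\big)\,W.$$
It involves only walls that meet $[z,z']$. This sum will play the role of a Fox derivative \cite{Fox}, in the spirit of Turaev's intersection pairing \cite{Turaev}.

\begin{lemma}\label{lem:walls}
Let $\tau\ge2$.
\begin{itemize}
\item[(a)] If $\sigma\in\gamma_\tau$ and $\deg f\le\tau-2$, then $f(\omega(z,\sigma z))=0$ for all $z\in\Hy$.
\item[(b)] If no function of degree less than $\tau$ distinguishes the walls $v_1W_0$ and $v_2W_0$, then $v_1^{-1}v_2\equiv\epsilon^a\pmod{I^\tau}$ for some $a\in\Q$.
\end{itemize}
\end{lemma}

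\begin{proof}
The map $\partial u=\omega(z,uz)$ satisfies $\partial(uu')=\partial u+u\,\partial u'$. Its linear extension therefore satisfies $\partial(\xi\xi')=\xi\,\partial\xi'$ for $\xi'\in I$. Since $\sigma-1\in I^\tau$, the sum $\partial\sigma$ lies in $I^{\tau-1}W_0$. This proves (a).

For (b), let $\zeta$ generate the stabilizer of $W_0$, so that $\epsilon$ is a power of $\zeta$. As $G$ is residually nilpotent, $\zeta-1\in I^d\setminus I^{d+1}$ for some $d$. Choose $\psi\colon G\to\Q$ of degree at most $d$ with $\psi(1)=0$ and $\psi(\zeta)=1$. Then $\psi(u\zeta)=\psi(u)+1$ for all $u$. Given $\phi$ of degree less than $\tau$, put
$$f(u)=\phi\big(u\zeta^{-\psi(u)}\big)=\sum_{jd<\tau}\binom{-\psi(u)}{j}\,\phi\big(u(\zeta-1)^j\big).$$
The two factors of the $j^{\text{th}}$ term have degrees at most $jd$ and $\tau-1-jd$. Also $f(u\zeta)=f(u)$. So $f$ is a function on walls of degree less than $\tau$.

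With $u=v_1^{-1}v_2$, the hypothesis and translation invariance give $f(u)=f(1)$. This holds for all $\phi$, so $u\equiv\zeta^{\psi(u)}\pmod{I^\tau}$.
\end{proof}

The last lemma is proved in \S\ref{sec:letters}. It applies to functions on $G$ and to functions on walls. Say that a function \emph{isolates a point} of a set $P$ if it is nonzero at exactly one point of $P$.

\begin{lemma}\label{lem:count}
Let $P_0\subset P_1\subset\cdots\subset P_m$ be finite sets with $|P_0|=1$. Let $\beta\ge1$, and let $K,d_0,\dots,d_m$ be positive numbers with $d_0\le K$. Suppose that the following hold for $1\le i\le m$.
\begin{itemize}
\item[(i)] Any two points of $P_i$ are distinguished by a function of degree at most $(2^\beta-1)d_{i-1}$.
\item[(ii)] Every function that isolates a point of $P_i$ has degree at least $d_i-K$.
\end{itemize}
Then $d_m\le K|P_m|^\beta$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:general}]
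Let $n\ge\mlcs(\Sigma,k)$ be an integer larger than a suitable absolute constant, and put $\Lambda=\log n$. We will show that
\begin{equation}\label{eq:goal}
k\le C\Lambda^{35}\sqrt n.
\end{equation}
This implies the theorem, since $\mlcs(\Sigma,k)\ge1$ for $k\ge3$. The right side of \eqref{eq:goal} is less than $n$ for large $n$, so we may replace $k$ by $\min(k,n)$. We may also assume that $k\ge\Lambda^{27}$.

Take $X=\Hy/G$ and $c$ from Lemma \ref{lem:metric}, and let $A$ be the axis of $c$. Note that $|c|=O(n)$. Set
$$\lambda=\Lambda^3,\qquad\tau_0=\lceil\Lambda^{26}\rceil,\qquad\tau_{i+1}=\lfloor(1+1/\Lambda)\tau_i\rfloor.$$
Let $m$ be maximal with $\tau_m\le k$. Then $m=O(\Lambda^2)$ and $\tau_m\ge k/2$.

\Step{1}{We choose nested segments of $A$.}

Call a segment $[z,z']\subset A$, possibly a point, \emph{$\tau$-deep} if $d(\sigma z,z')\le\lambda$ for some nontrivial $\sigma\in\gamma_\tau$. A period of $A$ is $\tau_m$-deep. Inside it choose a shortest $\tau_m$-deep segment $J_m$. For $i=m-1,\dots,0$, choose a shortest $\tau_i$-deep segment $J_i\subset J_{i+1}$. These exist by compactness.

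Write $J_i=[z_i,z_i']$, and let $\sigma_i$ witness that it is $\tau_i$-deep. Let $\Omega$ be the union of all the points $z_i$ and all the closing segments $[z_i',\sigma_iz_i]$.

\Step{2}{There is a thick point $o\in J_0$ with $d(\sigma o,\Omega)>\lambda/4$ for all $\sigma\in\gamma_{\tau_0}$.}

Cover $\Omega$ by $O(\Lambda^2)$ closed balls of radius $\lambda/4$. Suppose that $z$ and $z'$ are interior points of $J_0$, and that $\sigma z$ and $\sigma'z'$ lie within $\lambda/4$ of the same ball, where $\sigma,\sigma'\in\gamma_{\tau_0}$. Then $d(\sigma z,\sigma'z')\le\lambda$. The minimality of $J_0$ forces $\sigma=\sigma'$, and hence $d(z,z')\le\lambda$.

So if there is no such $o$, then the thick points of $J_0$ lie in $O(\Lambda^2)$ subsegments of length at most $\lambda$. Consider the loop in $X$ formed by $J_0$ and its closing segment. It has length $O(n)$, and $\rho\ge e^{-\lambda}/(Cn)$ along it by Lemma \ref{lem:metric}(c) and (H1). By (H3), its thin subarcs wind at most $e^{2\lambda}$ times. The loop therefore has size $O(\Lambda^2\lambda)=O(\Lambda^5)$. It represents $\sigma_0$, so Lemma \ref{lem:size} gives $\tau_0=O(\Lambda^{25})$. This is false for large $n$.

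\Step{3}{We choose the walls.}

Apply Lemma \ref{lem:test} to $A$ and $o$. For $\epsilon=x^{e_1}y\cdots x^{e_q}y$, put $h_r=x^{e_1}y\cdots x^{e_r}y$ for $0\le r<q$, and extend to all $r\in\Z$ by $h_{r+q}=\epsilon h_r$. There is a $D=O(\Lambda)$, independent of $q$ and of the signs, such that $x$ and $y$ move $o$ by at most $D$ and every point on the axis of $\epsilon$ is within $D$ of some $h_ro$.

Put $Z=J_m\cup\Omega$ and $T=\{u\in G\mid d(uo,Z)\le D\}$. By (H2), we have $|T|\le n^C$. Let $B$ consist of the products of at most $q/2$ factors from $\{xy,x^{-1}y\}$, together with their inverses. Then $|B|\le2^{q/2+2}$, so we can fix $q=O(\Lambda)$ with
$$q\,|T|^2|B|<2^q.$$

Call the $2^q$ elements $\epsilon$ \emph{candidates}. For given $u_1,u_2\in T$ and $b\in B$, we claim that at most one candidate $\epsilon'$ satisfies
\begin{equation}\label{eq:bad}
(\epsilon')^a\equiv u_1^{-1}u_2b^{-1}\pmod{I^{\tau_0}}\quad\text{for some nonzero }a\in\Q.
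\end{equation}
Indeed, two such candidates are rational powers of one element modulo $I^{\tau_0}$, so their commutator lies in $\gamma_{\tau_0}$. By Lemma \ref{lem:test}(a), the commutator is represented by a loop of size $O(\Lambda^2)$. It is therefore trivial, by Lemma \ref{lem:size}. Commuting elements of the free group $\langle x,y\rangle$ with the same nonzero exponent sum in $y$ are equal, which proves the claim.

By the choice of $q$, there is a candidate $\epsilon$ none of whose cyclic rotations $h_r^{-1}\epsilon h_r$ satisfies \eqref{eq:bad} for any $u_1,u_2,b$. Define walls using the axis $W_0$ of this $\epsilon$. They have the following property.

\begin{itemize}
\item[$(*)$] Let $\tau\ge\tau_0$, and let $W_1$ and $W_2$ be walls through points $p_1,p_2\in Z$. If no function of degree less than $\tau$ distinguishes them, then some $\sigma\in\gamma_\tau$ satisfies $\sigma W_1=W_2$ and $d(\sigma p_1,p_2)\le\lambda/8$.
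\end{itemize}

To see this, write $W_j=v_jW_0$ and choose $r_j$ so that $u_j=v_jh_{r_j}$ satisfies $d(u_jo,p_j)\le D$. Thus $u_j\in T$. Multiplying $v_2$ on the right by a power of $\epsilon$, we can arrange that $|r_1-r_2|\le q/2$. Then $b=h_{r_1}^{-1}h_{r_2}$ lies in $B$. Lemma \ref{lem:walls}(b) gives $v_1^{-1}v_2\equiv\epsilon^a\pmod{I^\tau}$, so
$$u_1^{-1}u_2b^{-1}\equiv(h_{r_1}^{-1}\epsilon h_{r_1})^a\pmod{I^\tau}.$$
Our choice of $\epsilon$ forces $a=0$. Hence $\sigma=v_2v_1^{-1}$ lies in $\gamma_\tau$. It carries $W_1$ to $W_2$, and
$$d(\sigma p_1,p_2)\le2D+d(o,bo)\le(q+2)D\le\lambda/8.$$

\Step{4}{There is a function $f_0$ of degree $O(\Lambda^{33})$ that is nonzero at $W_0$ and vanishes on every wall meeting $\Omega$.}

The wall $W_0$ crosses $A$ within distance $1$ of $o$. Since $d(o,\Omega)>\lambda/4$, the crossing point is interior to $J_0$. Let $W$ be a wall that meets $\Omega$. Some function of degree less than $\tau_0$ distinguishes $W$ from $W_0$, since otherwise $(*)$ would contradict Step 2. After subtracting a constant, this function vanishes at $W$ and not at $W_0$. Let $f_0$ be the product of these functions over all such $W$.

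A period of $W_0$ has length $O(qD)=O(\Lambda^2)$ and lies within $O(1)$ of the thick set. By (H2), a unit ball therefore meets $O(\Lambda^2)$ walls. The set $\Omega$ is covered by $O(\Lambda^5)$ unit balls. So the product has $O(\Lambda^7)$ factors, and its degree is $O(\Lambda^{33})$.

\Step{5}{We count walls.}

Put $P_0=\{W_0\}$. For $1\le i\le m$, let $P_i$ be the set of walls $W$ that meet $J_i$ and have $f_0(W)\ne0$. These walls avoid $\Omega$, so they cross the interior of $J_i$ transversely. We apply Lemma \ref{lem:count} with
$$d_i=\tau_i,\qquad K=\tau_0+\deg f_0,\qquad 2^\beta=2+1/\Lambda.$$

Suppose that two distinct walls in $P_i$ are not distinguished in degree less than $\tau_i$. By $(*)$, the segment between their crossing points is $\tau_i$-deep, contrary to the minimality of $J_i$. Since $\tau_i\le(2^\beta-1)\tau_{i-1}$, this verifies (i).

Next, suppose that $f$ isolates a point $W$ of $P_i$. We have
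$$\omega(z_i,\sigma_iz_i)=\omega(z_i,z_i')+\omega(z_i',\sigma_iz_i),$$
and $f_0$ vanishes on every wall in the last term. So $f_0f$ takes the nonzero value $\pm f_0(W)f(W)$ on $\omega(z_i,\sigma_iz_i)$. Lemma \ref{lem:walls}(a) gives $\deg f_0+\deg f\ge\tau_i-1$, which verifies (ii). We conclude that
$$k\le2\tau_m\le2K|P_m|^\beta.$$

It remains to bound $|P_m|$. For each $W\in P_m$, choose an element of $G$ that carries $W$ to $W_0$ and carries $W\cap A$ into a fixed period of $W_0$. This element carries $A$ to a lift of $c$ crossing that period. Different walls give different lifts, because the stabilizer of $A$ is $\langle c\rangle$ and no two interior points of $J_m$ differ by a power of $c$. Lemma \ref{lem:metric}(b) now gives $|P_m|=O(\Lambda^2\sqrt n)$.

Since $\beta\le1+1/\log n$, we have $|P_m|^\beta=O(|P_m|)$. Together with $K=O(\Lambda^{33})$, this proves \eqref{eq:goal}.
\end{proof}

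\section{Counting letters in the lower central series}\label{sec:letters}

We now prove Lemma \ref{lem:count} and deduce Theorem \ref{thm:free}. The idea is to add the points one at a time while redistributing a unit of mass, so that points of large mass can always be isolated in low degree.

\begin{proof}[Proof of Lemma \ref{lem:count}]
We maintain a rooted tree whose leaves are the points added so far. Each internal vertex $v$ carries a function $f_v$. This function is constant on the leaves below each child of $v$, and it takes different values for different children. Let $r_v$ be the number of children of $v$. For a leaf $p$, put
$$D(p)=K+\sum_{v\text{ above }p}(r_v-1)\deg f_v.$$
Form the product of the functions $f_v-a$, where $v$ lies above $p$ and $a$ runs over the values of $f_v$ at the children not leading to $p$. This product isolates $p$ among the leaves and has degree at most $D(p)-K$.

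We also maintain positive masses $w(p)$ on the leaves, with sum $1$. Write $w(v)$ for the total mass below $v$. We require that
\begin{equation}\label{eq:inv}
D(p)\le Kw(p)^{-\beta}\qquad\text{and}\qquad\deg f_v\le(2^\beta-1)Kw(v)^{-\beta}
\end{equation}
for all leaves $p$ and internal vertices $v$, and that the largest mass of a leaf never increases. Initially the tree is the single point of $P_0$, with mass $1$.

Suppose that we have reached the leaf set $P_{i-1}$. By (ii), or by $d_0\le K$ if $i=1$, every leaf satisfies $d_{i-1}\le D(p)$. Hence every leaf satisfies
\begin{equation}\label{eq:light}
d_{i-1}\le Kw(p)^{-\beta}.
\end{equation}
This remains true as further points are added, because the largest mass does not increase.

To add a new point $q\in P_i$, descend from the root, following the value $f_v(q)$ at each vertex $v$. If we arrive at a leaf $p$, insert just above $p$ a vertex $v$ whose only child is $p$. Let $f_v$ be a function given by (i) that distinguishes $p$ from $q$. By \eqref{eq:light}, this preserves \eqref{eq:inv}. So in all cases we reach a vertex $v$ at which $f_v(q)$ is a new value. Attach $q$ as a new child of $v$.

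For the old leaves $p$ below $v$, define new masses by
$$\frac1{w'(p)}=\frac1{w(p)}+\frac1{w(v)}.$$
Leave the other old masses alone, and give $q$ the mass that was released:
$$w'(q)=\sum_{p\text{ below }v}\big(w(p)-w'(p)\big)=\sum_{p\text{ below }v}\frac{w(p)}{w(v)}\,w'(p).$$
This is a weighted average, so $w'(q)\le w'(p^*)$ for some old leaf $p^*$ below $v$. Thus the largest mass has not increased. No internal vertex has gained mass, so the second inequality of \eqref{eq:inv} persists.

For the first inequality, let $p$ be an old leaf below $v$, and put $a=1/w(p)$ and $b=1/w(v)$. Then $a\ge b$. Since $(a+b)^\beta-a^\beta$ is nondecreasing in $a$, the new value of $D(p)$ is
$$D'(p)=D(p)+\deg f_v\le K\big(a^\beta+(2^\beta-1)b^\beta\big)\le K(a+b)^\beta=Kw'(p)^{-\beta}.$$
For the new leaf, we have $D'(q)\le D'(p^*)\le Kw'(p^*)^{-\beta}\le Kw'(q)^{-\beta}$. The remaining leaves are unaffected.

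When all of $P_m$ has been added, some leaf $p$ has mass at least $1/|P_m|$. For this leaf, $d_m\le D(p)\le K|P_m|^\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
After retracting onto the generators that occur in $w$, we may assume that $S$ is finite. View $w$ as a path in the Cayley tree of $F$. Choose a shortest nonempty subpath $w_{k-1}$ whose label lies in $\gamma_k$. For $i=k-2,\dots,0$, choose a shortest nonempty subpath $w_i$ of $w_{i+1}$ whose label lies in $\gamma_{i+1}$. Then $w_0$ is a single edge, labeled $x^{\pm1}$ for some $x\in S$.

Let $P_i$ be the set of $u\in F$ such that $w_i$ traverses the edge joining $u$ to $ux$. We check the hypotheses of Lemma \ref{lem:count} with $\beta=K=1$ and $d_i=i+1$.

Two distinct points of $P_i$ bound a nonempty subpath of $w_i$. This subpath is proper. Otherwise the label of $w_i$ would be $xw'x^{-1}$, with $w'$ a shorter nonempty word in $\gamma_{i+1}$. By minimality, the two points differ modulo $\gamma_{i+1}$, so a function of degree at most $i=d_{i-1}$ distinguishes them. This is (i).

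A left translate of the Fox derivative of the label of $w_i$ with respect to $x$ has the form $\sum_{u\in P_i}\pm u$. It lies in $I^i$, because the label lies in $\gamma_{i+1}$ \cite{Fox}. A function that isolates a point of $P_i$ does not vanish on this sum, so its degree is at least $i=d_i-1$. This is (ii).

Lemma \ref{lem:count} gives $|P_{k-1}|\ge k$, so at least $k$ letters of $w$ are $x^{\pm1}$.
\end{proof}

\end{document}
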